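# The Ext Operator for Perverse Coherent Sheaves on the Blow-Up: Proof of the Free Fermion Factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the K-theoretic Ext operator between the Nakajima–Yoshioka moduli spaces on the blow-up of the plane. In ranks one and two, and in every stability chamber, it is the tensor product of the Ext operator of the plane with an explicit free fermion operator. In rank one this extends the Carlsson–Nekrasov–Okounkov vertex operator to super partitions. In arbitrary rank we prove the factorization for the diagonal blocks of a triangular form, and deduce a blow-up formula for circular quivers.

## 1 Introduction

This paper deals with bifundamental matter on the blow-up of the plane. We determine the operator whose matrix elements are the Nekrasov factors of pairs of super partitions.

For the plane the answer is well known. E. Carlsson and A. Okounkov [CO] showed that the Ext bundle on a product of two Hilbert schemes acts as a vertex operator. Together with N. Nekrasov [CNO] they proved the K-theoretic version, whose trace is the $(q,t)$-Nekrasov–Okounkov formula [CRV, RW]. A. Neguț [N] related the Ext operator of rank $r$ to the deformed $W$-algebra. S. Albion Ferlinc and J. Wen [AW] treated cyclic orbifolds.

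For the blow-up, H. Nakajima and K. Yoshioka [NY1, NY2] constructed a chain of moduli spaces of perverse coherent sheaves, joining the instanton moduli space of the plane to that of the blow-up. The torus fixed points are labeled by super partitions. H. Kanno, R. Ohkawa and J. Shiraishi [KOS1] defined the Nekrasov factor of a pair of super partitions. For neighboring pairs, and at trivial mass, they matched it with the Pieri rule of the super Macdonald polynomials; see also [KOS2], and [FHK] for the wall-crossing of partition functions.

The K-group of these spaces is known to be that of the plane tensored with a fermionic Fock space [J, Z, JLZ]. A related decomposition of Virasoro modules is due to M. Bershtein, B. Feigin and A. Litvinov [BFL]. As far as we know, the analogue of the theorem of [CNO], for arbitrary pairs and arbitrary mass, has remained open even in rank one.

Our aim is to prove this analogue, in rank two as well as in rank one. We use neither Macdonald polynomials in superspace nor a toroidal algebra. A super partition has an inner and an outer diagram, so the Ext operator has two expressions through the Ext operator of the plane. In each of them the sum over marked boxes is an exterior power of a linear map. The two maps are related by an identity of rational functions, which we prove by comparing poles. Reducing commutation relations of Ext operators to residue computations is a technique used for the plane in [N].

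Section 2 introduces the Ext operator. Section 3 constructs an isomorphism
$$\Phi:\ K\longrightarrow \wedge G\otimes K_0 ,$$
where $K$ and $K_0$ are the K-groups for the blow-up and the plane, and $G$ is a space of fermion modes. It does not depend on the mass. Section 4 proves, for $r=1,2$, the formula
$$\Phi\,\mathcal W\,\Phi^{-1}=\wedge g\otimes W_0 .$$
Here $\mathcal W$ and $W_0$ are the Ext operators of the blow-up and the plane, and $g$ is an explicit bidiagonal matrix. Section 5 gives the blow-up formula for circular quivers. The Appendix collects the factorizations of the Nekrasov factor.

The cases $r\le2$ and $r\ge3$ differ for the following reason. The map $\Phi$ needs $r$ linear functionals on a space of rational functions, and only two of them, at $z=0$ and $z=\infty$, are free of tautological corrections. For $r\ge3$ we prove that the operator is block triangular with factorized diagonal blocks, and we do not claim a full factorization. For $r\le 2$ the factorization covers the cases where the first Chern classes of the two sheaves differ by a flux $0\le k\le r$.

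Two limits connect our results with earlier ones. At fermion number zero we return to the plane. At infinite fermion number we reach torsion free sheaves on the blow-up, and the one-node case of Section 5 gives the $\chi_y$-genus blow-up formula of N. Kuhn, O. Leigh and Y. Tanaka [KLT].

## 2 The Ext Operator on the Blow-Up

We fix $r\ge1$ and indeterminates $q_1,q_2,u$, $v_1,\dots,v_r$, $w_1,\dots,w_r$. The specialization $w_\alpha=v_\alpha$ is allowed. We work over the field $\mathbb F$ of rational functions in these variables, and put
$$\kappa=q_1q_2,\qquad |v|=v_1\cdots v_r,\qquad \gamma=u^r|w|/|v| .$$
For an integer combination of monomials $X=\sum n_x\,x$ we write $X^\vee=\sum n_x\,x^{-1}$. If $X$ has no constant term we write $\langle X\rangle=\prod(1-x)^{n_x}$.

With $\Delta(z_1,\dots,z_m)=\prod_{i<j}(z_j-z_i)$, Cauchy's determinant reads
$$\det\Big(\frac1{1-z_j/a_i}\Big)_{i,j=1}^m=\frac{\Delta(z)\,\Delta(a^{-1})}{\prod_{i,j}(1-z_j/a_i)} .\tag{2.1}$$

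### 2.1 Super Partitions

Let $\lambda$ be an $r$-tuple of Young diagrams. With framing $v$, the box $(i,j)$ of the $\alpha$-th diagram has weight $v_\alpha q_1^{i-1}q_2^{j-1}$. We identify a box with its weight, and in characters we identify a set of boxes with the sum of its weights. In characters we also write $v$ for $\sum v_\alpha$.

Let $A(\lambda)$ and $C(\lambda)$ be the sets of addable and removable boxes. The following identity is standard:
$$U_\lambda:=v-(1-q_1)(1-q_2)\lambda=A(\lambda)-\kappa\,C(\lambda).$$
No cancellation occurs on the right. The identity implies $|A(\lambda)|=|C(\lambda)|+r$ and $\prod_{A(\lambda)}a=|v|\prod_{C(\lambda)}\kappa c$. We put
$$Y_\lambda(z)=\langle zU_\lambda^\vee\rangle=\frac{\prod_{a\in A(\lambda)}(1-z/a)}{\prod_{c\in C(\lambda)}(1-z/\kappa c)} ,$$
so that
$$Y_\lambda(0)=1,\qquad Y_\lambda(z)\sim\frac{(-z)^r}{|v|}\quad(z\to\infty).\tag{2.2}$$
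For $a\in A(\lambda)$ and $c\in C(\lambda)$ we define the nonzero constants
$$y_\lambda(a)=\lim_{z\to a}\frac{Y_\lambda(z)}{1-z/a},\qquad y^*_\lambda(c)=\lim_{z\to\kappa c}(1-z/\kappa c)\,Y_\lambda(z).$$

**Definition 2.1.** A super partition is a pair $\Lambda=(\lambda,S)$ with $S\subset A(\lambda)$. Its size is $|\lambda|$ and its fermion number is $|S|$. We call $\lambda$ the inner diagram and $\lambda+S$ the outer diagram.

Two addable boxes are never adjacent, and neither are two removable boxes. Hence $(\lambda,S)\mapsto(\lambda+S,S)$ is a bijection onto the pairs $(\nu,S)$ with $S\subset C(\nu)$.

### 2.2 The Ext Operator

Let $\Lambda=(\lambda,S)$ have framing $v$, and let $\Omega=(\mu,T)$ have framing $w$. We put
$$E(\lambda,\mu)=\frac{v^\vee w-U_\lambda^\vee U_\mu}{(1-q_1)(1-q_2)},\qquad E(\Lambda,\Omega)=E(\lambda,\mu+T)-S^\vee T,$$
$$N(\Lambda,\Omega)=\langle uE(\Lambda,\Omega)\rangle,\qquad e(\Lambda)=\langle E(\Lambda,\Lambda)\rangle .$$
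For $S=T=\emptyset$ these are the usual Nekrasov factor $N(\lambda,\mu)$ and tangent Euler class $e(\lambda)$. We abbreviate $\omega(\lambda,\mu)=N(\lambda,\mu)/e(\lambda)$.

Let $K_m$ be the space of finitely supported $\mathbb F$-valued functions on the super partitions of fermion number $m$, and let $K=\bigoplus_m K_m$. It is graded by size. The framing is $v$ in the source of an operator and $w$ in its target, and targets are completed with respect to the grading.

**Definition 2.2.** The Ext operator of flux $k$ is the map $W^{(k)}:K_m\to K_{m-k}$ given by
$$(W^{(k)}f)(\Omega)=\sum_\Lambda f(\Lambda)\,\frac{N(\Lambda,\Omega)}{e(\Lambda)} .$$
We define $\mathcal W=u^{m(m-1)/2}W^{(0)}$ on $K_m$, and write $W_0$ for its restriction to $K_0$. The operator $D$ multiplies $f(\lambda,S)$ by $\prod_{a\in S}a$.

### 2.3 Comparison with the Geometric Definition

This subsection only explains the meaning of Definition 2.2, and the proofs do not use it.

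The moduli space $\widehat M^0$ of framed stable perverse coherent sheaves has a quiver description with two tautological bundles $V_0,V_1$ [NY1]. Its fixed points are the super partitions, with $V_0=\lambda+S$ and $V_1=\lambda$. The fermion number is the degree of the first Chern class on the exceptional curve [NY2, Lemma 5.1]. Marking the data of $\Omega$ with primes, we have
$$E(\Lambda,\Omega)=v^\vee V_0'+\kappa^{-1}V_1^\vee w+(q_1^{-1}+q_2^{-1}-\kappa^{-1})V_1^\vee V_0'+V_0^\vee V_1'-V_0^\vee V_0'-V_1^\vee V_1' .$$
Up to inverting all weights, this is the character of the complex that computes $\mathrm{Ext}^1(\mathcal F,\mathcal F'(-\ell_\infty))$.

Thus $K$ is the localized equivariant K-group, and $W^{(k)}$ is the correspondence given by the Euler class of the Ext bundle with mass $u$. In rank one, $N(\Lambda,\Omega)$ is the Nekrasov factor of [KOS1] up to the naming of parameters.

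Twisting by the exceptional curve identifies the $s$-th chamber $\widehat M^s$ with $\widehat M^0$ and raises the fermion number by $rs$. Varying $m$ therefore covers every chamber. For large $s$ one obtains the moduli space of framed torsion free sheaves on the blow-up [NY1, NY2].

## 3 Free Fermion Realization

In this section we construct $\Phi$. The existence of an isomorphism of this shape is not new. It reflects the decomposition of Grassmannians of two-term complexes [J, Z, JLZ], and for $m=1$ a fixed point version appears in [M]. We need one particular splitting, so we give the construction in full.

### 3.1 The Operators $R$ and $\iota_j$

Let $H_\lambda$ be the space of rational functions $\varphi(z)$ with the following two properties. The only finite poles are simple and lie among the points $\kappa c$, $c\in C(\lambda)$. At infinity $\varphi(z)=O(z^{r-1})$.

This space has dimension $|C(\lambda)|+r=|A(\lambda)|$. Restriction to $A(\lambda)$ is bijective, with inverse given by Lagrange's formula
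$$\varphi(z)=\sum_{a\in A(\lambda)}\varphi(a)\,\frac{Y_\lambda(z)}{y_\lambda(a)(1-z/a)} .\tag{3.1}$$

We regard $\varphi_1\wedge\dots\wedge\varphi_m$ as the alternating function $\det(\varphi_i(z_j))$. Let $\mathrm{Fun}\,C(\nu)$ be the space of functions on $C(\nu)$. Then
$$K_m=\bigoplus_\lambda\wedge^mH_\lambda=\bigoplus_\nu\wedge^m\mathrm{Fun}\,C(\nu).$$
Here $f\in K_m$ corresponds to the element $F$ whose inner components $F_\lambda$ and outer components $F'_\nu$ are determined by
$$\Delta(S)f(\lambda,S)=F_\lambda(S)=F'_{\lambda+S}(S)$$
for any ordering of $S$.

Define $\rho:H_\lambda\to\mathrm{Fun}\,C(\lambda)$ by
$$(\rho\varphi)(c)=(\varphi/Y_\lambda)(\kappa c).$$
Its kernel is the space $P$ of polynomials of degree less than $r$. Define functionals $\varepsilon_0,\dots,\varepsilon_{r-1}$ on $H_\lambda$ by
$$\varepsilon_0(\varphi)=\varphi(0),\qquad \varepsilon_j(\varphi)=\frac{\varphi^{(j)}(0)}{j!}\quad(0<j<r-1),\qquad \varepsilon_{r-1}(\varphi)=\lim_{z\to\infty}\frac{\varphi(z)}{z^{r-1}}\quad(r\ge2).$$
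On $P$ they form the basis dual to $1,z,\dots,z^{r-1}$. Hence
$$(\varepsilon,\rho):H_\lambda\longrightarrow\mathbb F^r\oplus\mathrm{Fun}\,C(\lambda)\quad\text{is bijective.}\tag{3.2}$$

**Definition 3.1.** The operator $\iota_j:K_m\to K_{m-1}$ applies $\varepsilon_j$ to the first variable of each $F_\lambda$. The operator $R:K_m\to K_m$ is defined by
$$(RF)'_\lambda=(\wedge\rho)F_\lambda .$$

Thus $R$ turns inner diagrams into outer diagrams. It lowers the size by $m$, and it is the identity on $K_0$.

### 3.2 The Isomorphism $\Phi$

Let $G$ be the vector space with basis $\theta_{l,j}$, where $l\ge0$ and $0\le j<r$. We call $l$ the level, give $\theta_{l,j}$ degree $l$, and write $\theta_l=(\theta_{l,0},\dots,\theta_{l,r-1})$. We have
$$\wedge G\otimes K=\bigoplus_\lambda\wedge(G\oplus H_\lambda).$$
The operators $R$ and $\mathcal W$ act on the second factor, and so does the fermion number operator $\hat m$.

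For $\vartheta=(\vartheta_0,\dots,\vartheta_{r-1})\in G^r$, let $\mathcal E(\vartheta)$ be the exterior power of the map that is the identity on $G$ and sends
$$\varphi\longmapsto\varphi+\sum_j\varepsilon_j(\varphi)\,\vartheta_j .$$
Composing linear maps gives
$$\mathcal E(\vartheta)\mathcal E(\vartheta')=\mathcal E(\vartheta+\vartheta'),\qquad \mathcal E(\vartheta)\gamma^{\hat m}=\gamma^{\hat m}\mathcal E(\gamma\vartheta).\tag{3.3}$$
We put
$$\Phi_L=R\,\mathcal E(\theta_{L-1})\cdots R\,\mathcal E(\theta_1)\,R\,\mathcal E(\theta_0):\ K\longrightarrow\wedge G\otimes K .$$

**Proposition 3.1.** If $F$ has size $n$, then $\Phi_LF$ is independent of $L$ for $L>n$. The limit is a graded isomorphism $\Phi:K\to\wedge G\otimes K_0$. It maps $K_m$ onto $\wedge^mG\otimes K_0$, and
$$\Phi\,\iota_j=\partial_j\,\Phi,\qquad \partial_j=\partial/\partial\theta_{0,j}.\tag{3.4}$$

*Proof.* By (3.2), the map $R\,\mathcal E(\theta_l)$ is a bijection from $K$ onto $\wedge(\mathrm{span}\,\theta_l)\otimes K$. Hence $\Phi_L$ is a bijection onto $\wedge G_{<L}\otimes K$, where $G_{<L}$ is spanned by the modes of level less than $L$. It preserves the total number of fermions.

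Consider a component of $\Phi_LF$ of degree $d$ in $\wedge G$, whose factor in $K$ has fermion number $m'$ and size $n'$. Since $R$ lowers the size by the fermion number, induction on $L$ gives
$$n=d+Lm'+n' .\tag{3.5}$$
For $L>n$ this forces $m'=0$, and all further factors act trivially. For such $L$, the subspace defined by (3.5) is exactly the degree $n$ part of $\wedge G\otimes K_0$. This proves the first assertions.

Finally, $\partial_j\mathcal E(\theta_0)F=\mathcal E(\theta_0)\iota_jF$ for $F\in K$, and $\partial_j$ commutes with $R$ and with $\mathcal E(\theta_l)$ for $l\ge1$. This gives (3.4). Q.E.D.

## 4 Factorization of the Ext Operator

### 4.1 Factorization Formulae

**Definition 4.1.** For $r=1,2$ we define $g:G\to G$ by
$$g\,\theta_{l,0}=\gamma^l\,(\theta_{l,0}+\theta_{l-1,0}),\qquad g\,\theta_{l,1}=u\gamma^l\,\big(\theta_{l,1}+\kappa\gamma^{-1}\theta_{l-1,1}\big),$$
with $\theta_{-1,j}=0$. The second formula is absent for $r=1$. For every $r$ we define $g_0\,\theta_{l,j}=u^j\gamma^l\,\theta_{l,j}$.

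The next two theorems are the **main results**.

**Theorem 4.1.** Let $r=1$ or $r=2$. Then
$$\Phi\,\mathcal W\,\Phi^{-1}=\wedge g\otimes W_0 .\tag{4.1}$$
On $\wedge^mG\otimes K_0$ we also have
$$\Phi\,DW^{(1)}\,\Phi^{-1}=u^{-m(m-1)/2}\,(\wedge g)\,\partial_0\otimes W_0 ,\tag{4.2}$$
and, for $r=2$,
$$\Phi\,DW^{(2)}D\,\Phi^{-1}=|v|\,u^{-(m-1)(m-2)/2}\,(\wedge g)\,\partial_1\partial_0\otimes W_0 .\tag{4.3}$$

For a finitely supported sequence $\mathbf m=(m_0,m_1,\dots)$, let $\wedge^{\mathbf m}G$ be spanned by the monomials with exactly $m_l$ factors of level $l$.

**Theorem 4.2.** Let $r$ be arbitrary. The block of $\Phi\mathcal W\Phi^{-1}$ from $\wedge^{\mathbf m}G\otimes K_0$ to $\wedge^{\mathbf m'}G\otimes K_0$ vanishes unless $\mathbf m'\ge\mathbf m$ in the lexicographic order. For $\mathbf m'=\mathbf m$ it equals $\wedge g_0\otimes W_0$.

We now write out the case $r=1$. Put $v_1=w_1=1$, $q_1=t^{-1}$, $q_2=q^{-1}$ and $\theta_l=\theta_{l,0}$. Identify $f\in K_0$ with the symmetric function $\sum_\lambda f(\lambda)\widetilde H_\lambda/e(\lambda)$, where $\widetilde H_\lambda$ is the modified Macdonald polynomial with $B_\lambda=\sum_{(i,j)\in\lambda} q^{j-1}t^{i-1}$.

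Write $\mathrm{Exp}[Z]=\exp\sum_{n\ge1}p_n[Z]/n$. In plethystic notation, the theorem of [CNO] (see also [CRV]) states that
$$(W_0\,h)[X]=\mathrm{Exp}\Big[\frac{(1-u)X}{(1-q)(1-t)}\Big]\,h[uX+1-uqt]$$
for every symmetric function $h$.

Let $\delta_\Lambda$ be the indicator function of $\Lambda$. The fixed point classes $J_\Lambda=\Phi(e(\Lambda)\delta_\Lambda)$ form a basis of the Fock space $\mathbb F[p_1,p_2,\dots]\otimes\wedge[\theta_0,\theta_1,\dots]$. Let $\mathcal V(u)$ be the vertex operator
$$\mathcal V(u)=\exp\Big(\sum_{n\ge1}\frac{(1-u^n)\,p_n}{n(1-q^n)(1-t^n)}\Big)\,
\exp\Big(\sum_{n\ge1}(u^{-n}-q^nt^n)\frac{\partial}{\partial p_n}\Big)\,
\exp\Big(\sum_{n\ge1}\frac{(-1)^{n-1}}n\sum_{l\ge0}\theta_l\frac{\partial}{\partial\theta_{l+n}}\Big)\,u^{\deg},$$
where $\deg p_n=n$ and $\deg\theta_l=l$.

**Corollary 4.3.** For every super partition $\Lambda$ of fermion number $m$,
$$\mathcal V(u)\,J_\Lambda=u^{m(m-1)/2}\sum_\Omega\frac{N(\Lambda,\Omega)}{e(\Omega)}\,J_\Omega ,$$
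where $\Omega$ runs over the super partitions of fermion number $m$.

Indeed, here $\gamma=u$ and $g=(1+\sigma)u^{\deg}$ with $\sigma\theta_l=\theta_{l-1}$. The third exponential in $\mathcal V(u)$ is $\wedge(1+\sigma)$. So the corollary is (4.1) combined with [CNO].

**Example.** For $m=1$ the first basis vectors are
$$J_{(\emptyset,\{1\})}=\theta_0,\qquad J_{(\square,\{q^{-1}\})}=\theta_0p_1-t(1-q)\theta_1,\qquad J_{(\square,\{t^{-1}\})}=\theta_0p_1-q(1-t)\theta_1 .$$
The coefficient of $\theta_0$ in $\mathcal V(u)J_{(\square,\{q^{-1}\})}$ is $(1-uqt)-ut(1-q)=1-ut$. This agrees with $E\big((\square,\{q^{-1}\}),(\emptyset,\{1\})\big)=t$.

### 4.2 Interpolation Formulae

In this subsection $r$ is arbitrary. Let $\lambda$ have framing $v$ and let $\mu$ have framing $w$. Define $L=L_{\mu\lambda}:H_\lambda\to H_\mu$ by
$$(L\varphi)(b)=\varphi(ub)\qquad(b\in A(\mu)).$$
For $\xi\in\mathrm{Fun}\,C(\lambda)$, define the rational function $M\xi=M_{\mu\lambda}\xi$ by
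$$(M\xi)(z)=-\gamma^{-1}\sum_{c\in C(\lambda)}\frac{y^*_\lambda(c)\,\xi(c)}{Y_\mu(\kappa c/u)\,(1-uz/c)} .$$

**Proposition 4.4.** Let $f\in K_m$ correspond to $F$. Let $\Omega=(\mu,T)$ with $|T|=m-k$ and $k\ge0$, and let $z=(z_1,\dots,z_k)$ be variables. The following three expressions are equal:
$$\Delta(uz,uT)\sum_{\Lambda=(\lambda,S)}\frac{f(\Lambda)\,N(\Lambda,\Omega)}{e(\Lambda)\prod_{a\in S}\prod_{i=1}^k(1-uz_i/a)},\tag{4.4}$$
$$\sum_\lambda\omega(\lambda,\mu)\,\frac{F_\lambda(uz,uT)}{\prod_{i=1}^kY_\lambda(uz_i)},\tag{4.5}$$
$$\sum_\nu\omega(\nu,\mu+T)\,\big((\wedge M_{\mu+T,\nu})F'_\nu\big)(z,T).\tag{4.6}$$

*Proof.* Put $(Z_1,\dots,Z_m)=(uz,uT)$ and $S=\{a_1,\dots,a_m\}$. By (A.1) and (2.1), the term of (4.4) labeled by $\Lambda$ equals
$$\frac{\omega(\lambda,\mu)}{\prod_iY_\lambda(uz_i)}\;F_\lambda(S)\,\det\Big(\frac{Y_\lambda(Z_j)}{y_\lambda(a_i)(1-Z_j/a_i)}\Big).$$
We sum over $S\subset A(\lambda)$. By (3.1) and the Cauchy–Binet formula, the last two factors sum to $F_\lambda(Z)$. This gives (4.5).

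Now put $\nu=\lambda+S$. By (A.2) and (2.1), the same term equals
$$\omega(\nu,\mu+T)\;F'_\nu(S)\,\det\Big(\frac{-\gamma^{-1}y^*_\nu(a_i)}{Y_{\mu+T}(\kappa a_i/u)\,(1-Z_j/a_i)}\Big).$$
Summing over $S\subset C(\nu)$ gives (4.6). Q.E.D.

For $k=0$ the expression (4.4) is $\Delta(T)(\mathcal Wf)(\Omega)$. We therefore have two formulae for $\mathcal W$:
$$(\mathcal WF)_\mu=\sum_\lambda\omega(\lambda,\mu)\,(\wedge L_{\mu\lambda})F_\lambda,\qquad
(\mathcal WF)'_\mu=\sum_\lambda\omega(\lambda,\mu)\,(\wedge M_{\mu\lambda})F'_\lambda .\tag{4.7}$$
In the second one the functions $M\xi$ are restricted to $C(\mu)$. The next identity connects them.

**Proposition 4.5.** For $\varphi\in H_\lambda$,
$$(L\varphi)(z)=\varphi(uz)+\gamma\,Y_\mu(z)\,(M\rho\varphi)(z/\kappa).\tag{4.8}$$
In particular,
$$Lz^j=u^jz^j\quad(0\le j<r),\qquad \rho L\varphi=\gamma M\rho\varphi\quad\text{on }C(\mu).\tag{4.9}$$

*Proof.* The right side of (4.8) can have poles only at $z=\kappa c/u$ with $c\in C(\lambda)$, and at $z=\kappa d$ with $d\in C(\mu)$. These points are distinct, and the poles are at most simple.

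At $z=\kappa c/u$, the function $\varphi(uz)$ has principal part
$$\frac{y^*_\lambda(c)\,(\rho\varphi)(c)}{1-uz/\kappa c}.$$
By the definition of $M$, the second term has the opposite principal part. So only the poles $\kappa d$ remain. Both terms are $O(z^{r-1})$ at infinity, hence the right side lies in $H_\mu$. It equals $\varphi(ub)$ at every $b\in A(\mu)$, because $Y_\mu(b)=0$. This proves (4.8).

For (4.9), note that $\rho z^j=0$ and that $\varphi(uz)/Y_\mu(z)$ vanishes at $z=\kappa d$. Q.E.D.

### 4.3 Proof of $\Phi\,\mathcal W\,\Phi^{-1}=\wedge g\otimes W_0$

We write the proof for $r=2$. For $r=1$ one omits every term with the index $j=1$. For $\vartheta=(\vartheta_0,\vartheta_1)\in G^2$ we put
$$\alpha\vartheta=(\vartheta_0,\,u\vartheta_1),\qquad \beta\vartheta=(\vartheta_0,\,\kappa u\gamma^{-1}\vartheta_1).$$

**Proposition 4.6.** On $\wedge G\otimes K$ we have the commutation relation
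$$R\,\mathcal E(\vartheta)\,\mathcal W=\mathcal W\,\mathcal E(\beta\vartheta)\,\gamma^{\hat m}\,R\,\mathcal E(\alpha\vartheta).\tag{4.10}$$

*Proof.* For a rational function $h$ which is regular at $0$ and vanishes at infinity, put
$$\tilde\varepsilon_0(h)=h(0),\qquad \tilde\varepsilon_1(h)=\frac u{|v|}\lim_{z\to\infty}z\,h(z).$$
Let $M^\vartheta_{\mu\lambda}:G\oplus\mathrm{Fun}\,C(\lambda)\to G\oplus\mathrm{Fun}\,C(\mu)$ be the map that is the identity on $G$ and sends
$$\xi\longmapsto M\xi\big|_{C(\mu)}+\tilde\varepsilon_0(M\xi)\,\vartheta_0+\tilde\varepsilon_1(M\xi)\,\vartheta_1 .$$

We first show that
$$(\mathcal W\mathcal E(\vartheta)F)'_\mu=\sum_\lambda\omega(\lambda,\mu)\,(\wedge M^\vartheta_{\mu\lambda})F'_\lambda .\tag{4.11}$$
Both sides are $\wedge G$-linear in $F$, so we may take $F\in K_m$. We expand both sides in $1$, $\vartheta_0$, $\vartheta_1$, $\vartheta_0\wedge\vartheta_1$ and evaluate the coefficients at $T\subset C(\mu)$.

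On the left, each $\vartheta_j$ comes with $\varepsilon_j$ applied to one variable of the inner components of $F$, and $\mathcal W$ is then computed by the first formula in (4.7). On the right, each $\vartheta_j$ comes with $\tilde\varepsilon_j$ applied to the corresponding variable of $(\wedge M)F'$. By (2.2), every $\varphi\in H_\lambda$ satisfies
$$\tilde\varepsilon_j\Big(\frac{\varphi(uz)}{Y_\lambda(uz)}\Big)=\varepsilon_j(\varphi)\qquad(j=0,1).$$
So the four required equalities follow from (4.5) $=$ (4.6), taken at $\Omega=(\mu-T,T)$ with $k=0,1,1,2$, by applying the functionals $\tilde\varepsilon_j$ to the variables $z_i$. This proves (4.11).

Next, by the first formula in (4.7) and the definitions of $R$ and $\mathcal E$,
$$(R\,\mathcal E(\vartheta)\,\mathcal WF)'_\mu=\sum_\lambda\omega(\lambda,\mu)\,(\wedge B_{\mu\lambda})F_\lambda ,$$
where $B_{\mu\lambda}$ is the identity on $G$ and
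$$B_{\mu\lambda}\varphi=\rho L\varphi+\varepsilon_0(L\varphi)\,\vartheta_0+\varepsilon_1(L\varphi)\,\vartheta_1 .$$
We evaluate (4.8) at $z=0$ and at $z=\infty$. Using (2.2) and $\kappa|v|/(u|w|)=\kappa u\gamma^{-1}$, we obtain
$$\varepsilon_0(L\varphi)=\varepsilon_0(\varphi)+\tilde\varepsilon_0(\gamma M\rho\varphi),\qquad
\varepsilon_1(L\varphi)=u\,\varepsilon_1(\varphi)+\kappa u\gamma^{-1}\,\tilde\varepsilon_1(\gamma M\rho\varphi).$$
Together with (4.9), this shows that $B_{\mu\lambda}$ is the composite of the following three maps, in this order:

1. the map $\varphi\mapsto\varphi+\sum_j\varepsilon_j(\varphi)(\alpha\vartheta)_j$, which defines $\mathcal E(\alpha\vartheta)$;
2. the map $1_G\oplus\gamma\rho$, which defines $\gamma^{\hat m}R$;
3. the map $M^{\beta\vartheta}_{\mu\lambda}$.

Taking exterior powers and applying (4.11) gives (4.10). Q.E.D.

*Proof of Theorem 4.1.* We have $g\theta_l=\gamma^l(\alpha\theta_l+\beta\theta_{l-1})$. We move $\mathcal W$ to the left through $\Phi_L$, one factor at a time. By (4.10), (3.3) and $R\gamma^{\hat m}=\gamma^{\hat m}R$, induction on $L$ gives
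$$\Phi_L\mathcal W=\mathcal W\,\mathcal E(\beta\theta_{L-1})\,\gamma^{L\hat m}\;R\,\mathcal E(g\theta_{L-1})\cdots R\,\mathcal E(g\theta_0).$$
On $K$, the product $R\,\mathcal E(g\theta_{L-1})\cdots R\,\mathcal E(g\theta_0)$ equals $(\wedge g\otimes1)\Phi_L$.

Let $F$ have size $n$ and let $L>n$. Then $\Phi_LF=\Phi F$ lies in $\wedge G\otimes K_0$. On this space $\mathcal E$ and $\gamma^{\hat m}$ act trivially, and $\mathcal W$ acts as $W_0$. Hence
$$\Phi_L\mathcal WF=(\wedge g\otimes W_0)\,\Phi F\qquad\text{for all }L>n.$$
By (3.5), the left side agrees with $\Phi\mathcal WF$ in all degrees less than $L$. Letting $L\to\infty$ proves (4.1).

For flux one we put $k=1$ and $z_1=0$ in (4.4) $=$ (4.5). Since $\Delta(0,uT)=u^{m(m-1)/2}\Delta(T)\prod_{b\in T}b$, this gives
$$u^{m(m-1)/2}\,DW^{(1)}=\mathcal W\iota_0 .$$

For flux two, with $r=2$, we put $k=2$ and $z_1=0$, multiply by $z_2$, and let $z_2\to\infty$. The expression (4.4) tends to $u^{m(m-1)/2-m}\Delta(T)\,(DW^{(2)}Df)(\Omega)$. The expression (4.5) tends to $|v|u^{-1}(\mathcal W\iota_1\iota_0F)_\mu(T)$. Hence
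$$DW^{(2)}D=|v|\,u^{-(m-1)(m-2)/2}\,\mathcal W\iota_1\iota_0 .$$
Now (4.2) and (4.3) follow from (4.1) and (3.4). Q.E.D.

**Remark.** In any rank, every flux $k\ge0$ reduces to flux zero. Let $\tau_j$ take the $j$-th Taylor coefficient at $0$ in the first variable of $F_\lambda$, and put $m'=m-k$. Dividing (4.4) $=$ (4.5) by $\Delta(uz)$ and letting $z\to0$ gives
$$u^{km'+m'(m'-1)/2}\,D^kW^{(k)}=\mathcal W\,\tau_{k-1}\cdots\tau_0 .$$

### 4.4 Proof of the Triangularity

*Proof of Theorem 4.2.* We write $L_{\mu\lambda}$ in the coordinates (3.2). By (4.9) it preserves $\mathbb F^r$, where it acts as $\mathrm{diag}(1,u,\dots,u^{r-1})$, and it induces $\gamma M_{\mu\lambda}$ on the quotient.

Put $\Theta=R\,\mathcal E(\theta_0)$. Taking exterior powers and using both formulae in (4.7), we find
$$\Theta\,\mathcal W\,\Theta^{-1}=\wedge\mathrm{diag}(1,u,\dots,u^{r-1})\otimes\gamma^{\hat m}\mathcal W+(\text{terms that increase }m_0).$$
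The map $\Phi$ is $\Theta$ followed by the same construction on the second factor, with all levels raised by one. We may therefore apply this formula again to the factor $\mathcal W$ in the first term, and so on.

If $l$ is the first level at which $\mathbf m$ and $\mathbf m'$ differ, the block vanishes unless $m'_l>m_l$. If $\mathbf m'=\mathbf m$, only the first term contributes at each step. In that case a mode $\theta_{l,j}$ receives one factor $\gamma$ at each of the first $l$ steps, and the factor $u^j$ at the next step. After finitely many steps the second factor is $K_0$, where $\mathcal W=W_0$. Q.E.D.

## 5 Blow-Up Formula

### 5.1 Circular Quivers

Let $r$ be arbitrary. Consider $h$ nodes, with framings $v^{(i)}$, masses $u_i$ and counting parameters $x_i$, where $i\in\mathbb Z/h$. The partition function at fermion number $m$ is the formal power series
$$Z_m=\sum_{\Lambda_1,\dots,\Lambda_h}\ \prod_{i=1}^h x_i^{|\lambda_i|}\,\frac{\langle u_iE(\Lambda_i,\Lambda_{i+1})\rangle}{e(\Lambda_i)} ,$$
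where every $\Lambda_i=(\lambda_i,S_i)$ has fermion number $m$. In particular $Z_0$ is the Nekrasov partition function on the plane. We put
$$\mathsf x=x_1\cdots x_h,\qquad \mathsf u=u_1\cdots u_h,\qquad Q=\mathsf x\,\mathsf u^r,\qquad (Q;Q)_n=\prod_{i=1}^n(1-Q^i).$$

**Theorem 5.1.** We have
$$\sum_{m\ge0}\zeta^m\,\mathsf u^{m(m-1)/2}Z_m=Z_0\prod_{l\ge0}\prod_{j=0}^{r-1}\big(1+\zeta\,\mathsf u^jQ^l\big).\tag{5.1}$$
Consequently, for every $k\in\mathbb Z$, we have coefficientwise
$$\lim_{s\to\infty}\mathsf x^{-rs(s-1)/2-sk}\,Z_{rs+k}
=\frac{\mathsf u^{-k(k-1)/2}\,Z_0}{(Q;Q)_\infty^r}\sum_{\substack{k_0,\dots,k_{r-1}\in\mathbb Z\\ k_0+\dots+k_{r-1}=k}}\mathsf u^{\sum_jjk_j}\,Q^{\sum_jk_j(k_j-1)/2}.\tag{5.2}$$

By Section 2.3, the left side of (5.2) is the partition function on the blow-up. For $h=1$ it is the generating series of $\chi_y$-genera, and we claim no novelty for that case; see [KLT].

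**Example.** For $r=h=1$, the known formula for $Z_0$ [CRV, RW] turns (5.1) into a Nekrasov–Okounkov formula for super partitions:
$$\sum_{\Lambda=(\lambda,S)}\zeta^{|S|}u^{|S|(|S|-1)/2}x^{|\lambda|}\,\frac{N(\Lambda,\Lambda)}{e(\Lambda)}
=\mathrm{Exp}\Big[\frac{x(1-uq)(1-ut)}{(1-q)(1-t)(1-xu)}\Big]\prod_{l\ge0}\big(1+\zeta x^lu^l\big).$$

### 5.2 Proof of the Blow-Up Formula

*Proof of Theorem 5.1.* Let $\mathcal W_i$ be the operator $\mathcal W$ from the framing $v^{(i)}$ to the framing $v^{(i+1)}$, with mass $u_i$. Let $\gamma_i$ be its parameter $\gamma$, so that $\gamma_1\cdots\gamma_h=\mathsf u^r$. By definition,
$$\mathsf u^{m(m-1)/2}Z_m=\mathrm{Tr}_{K_m}\big(\mathcal W_h\,x_h^{\mathrm{size}}\cdots\mathcal W_1\,x_1^{\mathrm{size}}\big).$$
Each coefficient of this series is the trace of a product of maps between finite-dimensional spaces. We may therefore conjugate by the graded isomorphism $\Phi$ at each node.

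By Theorem 4.2, the sequence $\mathbf m$ can only increase along the cycle, so only the diagonal blocks contribute. The trace is then $Z_0$ times the trace on $\wedge^mG$ of the exterior power of
$$\theta_{l,j}\longmapsto\mathsf x^l\,\mathsf u^{rl+j}\,\theta_{l,j}.$$
This proves (5.1).

By Euler's identity, the coefficient of $\zeta^m$ in the product in (5.1) is
$$\sum_{n_0+\dots+n_{r-1}=m}\ \prod_{j=0}^{r-1}\frac{\mathsf u^{jn_j}\,Q^{n_j(n_j-1)/2}}{(Q;Q)_{n_j}} .$$
We substitute $m=rs+k$ and $n_j=s+k_j$, and use
$$\sum_j\binom{n_j}2=r\binom s2+sk+\sum_j\binom{k_j}2,\qquad \binom m2=r^2\binom s2+s\binom r2+rsk+\binom k2 .$$
After division by $\mathsf u^{m(m-1)/2}$, all powers of $\mathsf u$ that depend on $s$ cancel. Letting $s\to\infty$ gives (5.2). Q.E.D.

## Appendix A. Nekrasov Factors

Let $\Lambda=(\lambda,S)$ and $\Omega=(\mu,T)$, and put $\nu=\lambda+S$ and $\nu'=\mu+T$. We prove the two factorizations used in Proposition 4.4:
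$$\frac{N(\Lambda,\Omega)}{e(\Lambda)}=\omega(\lambda,\mu)\,\frac{\Delta(S)\Delta(S^{-1})}{\prod_{a\in S,\,b\in T}(1-ub/a)}\;\frac{\prod_{b\in T}Y_\lambda(ub)}{\prod_{a\in S}y_\lambda(a)},\tag{A.1}$$
$$\frac{N(\Lambda,\Omega)}{e(\Lambda)}=\omega(\nu,\nu')\,\frac{\Delta(S)\Delta(S^{-1})}{\prod_{a\in S,\,b\in T}(1-ub/a)}\;\prod_{a\in S}\frac{-\gamma^{-1}y^*_\nu(a)}{Y_{\nu'}(\kappa a/u)} .\tag{A.2}$$

From $U_{\nu'}=U_\mu-(1-q_1)(1-q_2)T$ and $U_\nu^\vee=U_\lambda^\vee-\kappa^{-1}(1-q_1)(1-q_2)S^\vee$ we obtain
$$E(\Lambda,\Omega)=E(\lambda,\mu)+U_\lambda^\vee T-S^\vee T=E(\nu,\nu')-\kappa^{-1}S^\vee U_{\nu'}-S^\vee T .$$
For $\Omega=\Lambda$ this becomes
$$E(\Lambda,\Lambda)=E(\lambda,\lambda)+\sum_{a\in S}(aU_\lambda^\vee-1)-\sum_{a\ne a'}\frac a{a'}
=E(\nu,\nu)-\sum_{a\in S}\Big(\frac{U_\nu}{\kappa a}+1\Big)-\sum_{a\ne a'}\frac a{a'} ,$$
where $a,a'$ run over $S$. None of the summands has a constant term, so $e(\Lambda)$ is defined and nonzero.

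We have $\big\langle\sum_{a\ne a'}a/a'\big\rangle=\Delta(S)\Delta(S^{-1})$, $\ \langle ubU_\lambda^\vee\rangle=Y_\lambda(ub)$ and $\langle aU_\lambda^\vee-1\rangle=y_\lambda(a)$. These give (A.1).

Further, $\langle U_\nu/z\rangle=|v|(-z)^{-r}Y_\nu(z)$, and likewise for $\nu'$ with $|w|$ in place of $|v|$. Hence
$$\Big\langle\frac{U_\nu}{\kappa a}+1\Big\rangle=-\frac{|v|\,y^*_\nu(a)}{(-\kappa a)^r},\qquad
\Big\langle\frac{uU_{\nu'}}{\kappa a}\Big\rangle=\frac{u^r|w|\,Y_{\nu'}(\kappa a/u)}{(-\kappa a)^r}.$$
The quotient of these two expressions is the last factor of (A.2), which proves (A.2).

## References

[AW] S. Albion Ferlinc and J. J. Wen, Ext operators for wreath Macdonald polynomials, arXiv:2508.10772.

[BFL] M. Bershtein, B. Feigin and A. Litvinov, Coupling of two conformal field theories and Nakajima–Yoshioka blow-up equations, Lett. Math. Phys. 106 (2016).

[CNO] E. Carlsson, N. Nekrasov and A. Okounkov, Five dimensional gauge theories and vertex operators, Mosc. Math. J. 14 (2014).

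[CO] E. Carlsson and A. Okounkov, Exts and vertex operators, Duke Math. J. 161 (2012).

[CRV] E. Carlsson and F. Rodriguez Villegas, Vertex operators and character varieties, Adv. Math. 330 (2018).

[FHK] B. Filoche, S. Hohenegger and T. Kimura, Wall-crossing of instantons on the blow-up, arXiv:2604.20674.

[J] Q. Jiang, Derived categories of derived Grassmannians, preprint (2023).

[JLZ] Q. Jiang, W.-P. Li and Y. Zhao, Instantons on the blown-up surface and the affine vertex algebra, preprint.

[KLT] N. Kuhn, O. Leigh and Y. Tanaka, The blowup formula for the instanton part of Vafa–Witten invariants on projective surfaces, preprint (2022).

[KOS1] H. Kanno, R. Ohkawa and J. Shiraishi, Super Macdonald polynomials and BPS state counting on the blow-up, arXiv:2506.01415.

[KOS2] H. Kanno, R. Ohkawa and J. Shiraishi, Shifted quantum toroidal algebra of type $\mathfrak{gl}_{1|1}$ and the Pieri rule of the super Macdonald polynomials, arXiv:2605.16773.

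[M] R. Mickler, Nazarov–Sklyanin Lax operators at higher rank, arXiv:2611.20373.

[N] A. Neguț, The $q$-AGT–W relations via shuffle algebras, Comm. Math. Phys. 358 (2018).

[NY1] H. Nakajima and K. Yoshioka, Perverse coherent sheaves on blow-up. I. A quiver description, Adv. Stud. Pure Math. 61 (2011).

[NY2] H. Nakajima and K. Yoshioka, Perverse coherent sheaves on blow-up. II. Wall-crossing and Betti numbers formula, J. Algebraic Geom. 20 (2011).

[RW] E. M. Rains and S. O. Warnaar, A Nekrasov–Okounkov formula for Macdonald polynomials, J. Algebraic Combin. 48 (2018).

[Z] Y. Zhao, Hilbert schemes on blowing ups and the free boson, preprint (2024).
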